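\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\SOn}{\operatorname{SO}_n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lipi}{\operatorname{Lip}_+^{\mathrm{inj}}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Compressing manifolds with minimal distortion:\\ the sharp bound for all dimensions and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$-dimensional Riemannian manifolds $\M,\N$, we find the optimal lower bound, in terms of the volume ratio, on the $L^p$-distortion of embeddings $\M\to\N$. We do so for all $n\ge2$ and $p\ge1$, and we describe all cases of equality. The bound for $n=2$, $p\ge2$ is due to Shachar. Outside that range a new regime appears, in which optimal maps mix a conformal phase with a flattened one. We prove that the bound is attained by a Lipschitz homeomorphism whenever $\N$ is a scaled-down copy of $\M$, and whenever $\N$ is a sufficiently small copy of a smooth manifold diffeomorphic to $\M$. This gives the exact compression ratio below which homotheties are not minimizers; for $p=2$ it is $\sqrt{n-1}/(1+\sqrt{n-1})$. We then prove stability of homotheties on arbitrary manifolds, down to and including this ratio. Finally, we compute the infimal energy of compression for functionals that are additive in the singular values.
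\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting}

Throughout, $\M$ and $\N$ are compact, connected, oriented smooth Riemannian manifolds of dimension $n\ge2$, with volumes $V_\M,V_\N$. We allow Lipschitz boundaries, that is, closures of Lipschitz domains in smooth manifolds. Diffeomorphisms are smooth and orientation-preserving. We write $\lam\M$ for $\M$ with all lengths multiplied by $\lam$.

Following \cite{Sha}, let $\Lipi(\M,\N)$ consist of the Lipschitz maps $\phi$ with Jacobian $J\phi\ge0$ a.e., under which almost every point of $\N$ has at most one preimage. For such maps the area formula gives $\int_\M J\phi=V_{\phi(\M)}$. For $1\le p<\infty$ and a matrix $A$ with $\det A\ge0$ and singular values $\sigma_i(A)$, set
\[
W_p(A)=\dist^p(A,\SOn)=\Big(\sum_{i=1}^n(\sigma_i(A)-1)^2\Big)^{p/2}.
\]
We study
\[
E_p(\phi)=\fint_\M W_p(d\phi),\qquad E_{\M,\N}=\inf_{\phi\in\Lipi(\M,\N)}E_p(\phi),
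\]
where $\fint$ is the mean with respect to the Riemannian volume.

Differentials are identified with matrices by means of positive orthonormal bases. The bases play no role, because we only apply to $d\phi$ functions and conditions that are \emph{invariant}, meaning unchanged under left and right multiplication by $\SOn$. We denote the operator norm by $\|A\|$, and put $K(z)=\SOn\diag(z)\SOn$ for $z\in[0,\infty)^n$. A \emph{homothety} is a Lipschitz map with $d\phi\in\lam\SOn$ a.e., for a constant $\lam>0$. Homotheties are smooth in the interior; see \cite{KMS}.

For $n=2$ and $p\ge2$, Shachar \cite[Theorem 1.1]{Sha} proved that, with $s=V_{\phi(\M)}/V_\M$,
\begin{equation}\label{eq:old}
E_p(\phi)\ge
\begin{cases}
(1-2s)^{p/2},& s\le 1/4,\\
2^{p/2}|1-\sqrt s|^p,& s\ge 1/4.
\end{cases}
\end{equation}
He characterized equality, and for $s<1/4$ he constructed optimal maps between disks. He left open the range $1\le p<2$, suggesting that a convex envelope should enter. He also asked for which surfaces the bound is attained, and in particular whether $\lam\M$ is an optimal target among all targets of its area. We find the sharp bound for every $n$ and $p$, and show that the last question has a positive answer for every $\M$.

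\subsection{Energy bounds and exact minimizers}

Two families of matrices compete. The first consists of the conformal wells $s^{1/n}\SOn$, $0\le s\le1$. The second consists of the flattened wells
\[
K_t=K(1-t,\dots,1-t,t),\qquad 0\le t\le 1/n.
\]
On $K_t$ the determinant and $W_2$ take the values
\[
v(t)=t(1-t)^{n-1},\qquad e(t)=1-2t+nt^2,
\]
and $v$ is strictly increasing on $[0,1/n]$. As functions of the determinant, the energies of the two families are
\[
H_p(s)=n^{p/2}(1-s^{1/n})^p,\qquad P_p(v(t))=e(t)^{p/2}.
\]
We put $P_p(s)=\infty$ for $s>v(1/n)$. Let $F_p=\min\{P_p,H_p\}$, and let $G_p$ be the convex envelope of $F_p$ on $[0,1]$.

\begin{proposition}\label{prop:G}
There are $t_*\in[0,1/n]$ and $\lam_*\in[1/2,1)$, depending on $n$ and $p$, with
\[
s_-:=v(t_*)\ \le\ s_+:=\lam_*^n,
\]
such that $G_p=P_p$ on $[0,s_-]$ and $G_p=H_p$ on $[s_+,1]$. The function $G_p$ is strictly convex on these two intervals, affine on $[s_-,s_+]$, and strictly decreasing on $[0,1]$. There is an exponent $p_n$, with $p_2=2$ and $p_n>n$ for $n\ge3$, such that:
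\begin{enumerate}
\item[(a)] If $p\le p_n$, then $t_*=0$, and $\lam_*$ is the unique root in $(0,1)$ of
\begin{equation}\label{eq:root}
n^{p/2-1}(1-\lam)^{p-1}\big(n-(n-p)\lam\big)=1.
\end{equation}
\item[(b)] If $p>p_n$ and $n\ge3$, then $0<s_-<s_+$, the affine part of $G_p$ is tangent to both $P_p$ and $H_p$, and $\lam_*<1-t_*$.
\item[(c)] If $p>2$ and $n=2$, then $t_*=\lam_*=1/2$.
\end{enumerate}
\end{proposition}

The next two theorems are the main results.

\begin{theorem}\label{thm:bound}
Let $n\ge2$ and $p\ge1$. Let $\phi\in\Lipi(\M,\N)$, and suppose that $s=V_{\phi(\M)}/V_\M\le1$. Then
\[
E_p(\phi)\ge G_p(s).
\]
\begin{enumerate}
\item[(i)] For $s\ge s_+$, equality holds exactly when $\phi$ is a homothety.
\item[(ii)] For $s=v(t)$ with $0\le t\le t_*$, equality holds exactly when $d\phi\in K_t$ a.e.
\item[(iii)] For $s_-<s<s_+$ and $(n,p)\ne(2,2)$, equality holds exactly when
\[
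d\phi\in K_{t_*}\cup\lam_*\SOn\quad\text{a.e.}
\]
For $(n,p)=(2,2)$ this set is to be replaced by $\bigcup_{0\le t\le1/2}K_t$.
\end{enumerate}
In particular, $E_{\M,\N}\ge G_p(V_\N/V_\M)$ whenever $V_\N\le V_\M$.
\end{theorem}

For $n=2$ and $p\ge2$ this is \eqref{eq:old}. The simpler case $s>1$ is settled at the end of Section~\ref{sec:bound}.

\begin{theorem}\label{thm:attain}
Let $n\ge2$ and $p\ge1$. Suppose that there is a diffeomorphism $\phi_0:\M\to\N$ with $\|d\phi_0\|<\lam_*$, whose Jacobian is either constant or everywhere greater than $s_-$. Then
\[
E_{\M,\N}=G_p(V_\N/V_\M),
\]
and this is also the infimum of $E_p$ over diffeomorphisms. It is attained by Lipschitz homeomorphisms that agree with $\phi_0$ on $\partial\M$ and are arbitrarily close to $\phi_0$ in the uniform distance. If $p>p_n$, they can be chosen bi-Lipschitz.
\end{theorem}

The condition on the Jacobian holds automatically when $p\le p_n$, and hence when $p\le n$. Taking for $\phi_0$ the identity $\M\to\lam\M$ solves the homothetic problem for every manifold.

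\begin{corollary}\label{cor:hom}
For every $\M$, every $p\ge1$ and every $0<\lam\le1$,
\[
E_{\M,\lam\M}=G_p(\lam^n),
\]
and the infimum is attained by a Lipschitz homeomorphism. For $\lam\ge\lam_*$ all minimizers are homotheties. For $\lam<\lam_*$ there are infinitely many minimizers, and none is a homothety.
\end{corollary}

Thus $G_p$ cannot be improved at any point, even if $\M$ is fixed in advance.

By theorems of Moser \cite{Mos} and Banyaga \cite{Ban}, two positive volume forms of equal mass on a compact connected manifold, with smooth or empty boundary, differ by a diffeomorphism. Diffeomorphic manifolds of this kind therefore admit a diffeomorphism $\phi_0$ with constant Jacobian. Theorem~\ref{thm:attain} applies to $\phi_0:\M\to\ep\N$ once $\ep\max\|d\phi_0\|<\lam_*$. So for small targets only the volume matters:

\begin{corollary}\label{cor:small}
Let $\M,\N$ be diffeomorphic, with smooth or empty boundaries and arbitrary metrics. There is $\ep_0>0$ such that for all $0<\ep<\ep_0$ and all $p\ge1$,
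\[
E_{\M,\ep\N}=G_p(\ep^nV_\N/V_\M),
\]
and the infimum is attained by a Lipschitz homeomorphism.
\end{corollary}

Some assumption beyond a small volume ratio is needed. Indeed, a map with energy $G_p(V_\N/V_\M)$ is onto and satisfies $\|d\phi\|\le1$, so it can exist only if $\operatorname{diam}\N\le\operatorname{diam}\M$.

\paragraph{Concrete examples}
Equation \eqref{eq:root} gives
\[
\lam_*=\frac{\sqrt n}{1+\sqrt n}\quad(p=1),\qquad\qquad
\lam_*=\frac{\sqrt{n-1}}{1+\sqrt{n-1}}\quad(p=2).
\]
For a three-dimensional body and $p=2$ we obtain
\[
E_{\M,\lam\M}=
\begin{cases}
1-(1+\sqrt2)\lam^3,&0<\lam\le2-\sqrt2,\\
3(1-\lam)^2,&2-\sqrt2\le\lam\le1.
\end{cases}
\]
The transition here differs from the one in \cite{Sha}. Below the threshold, every minimizer is conformal on a fraction $(\lam/\lam_*)^3$ of the body, and has singular values $(1,1,0)$ on the rest. No minimizer is $C^1$ or bi-Lipschitz, although some are homeomorphisms.

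\subsection{Rigidity}

In the homothetic regime, the bound can be approached only by approaching a homothety.

\begin{theorem}\label{thm:rigid}
Let $n\ge2$, $p\ge1$ and $s_+\le V_\N/V_\M\le1$. Suppose that $\phi_k\in\Lipi(\M,\N)$ and $E_p(\phi_k)\to G_p(V_\N/V_\M)$. Then a subsequence converges strongly in $W^{1,p}$ to a surjective homothety in $\Lipi(\M,\N)$. In particular, $E_{\M,\N}=G_p(V_\N/V_\M)$ if and only if such a homothety exists.
\end{theorem}

This was proved in \cite[Theorem 1.8]{Sha} for planar domains, $p=2$ and $V_\N/V_\M>1/4$; curved surfaces and other exponents were left open. Theorem~\ref{thm:rigid} includes the critical ratio, and so corrects a remark following that theorem, according to which stability fails there.

It also shows that the constant $\lam_*$ in Theorem~\ref{thm:attain} is optimal. Take $\M=\R^n/\mathbb Z^n$ and $\N=\R^n/A\mathbb Z^n$, where $A=\lam_*\diag(1+\delta,1,\dots,1)$ and $\delta>0$ is small. A homothety in $\Lipi(\M,\N)$ would be a one-sheeted covering with ratio $\lam_*(1+\delta)^{1/n}$. The shortest closed geodesics of $\M$ and $\N$ have lengths $1$ and $\lam_*$, so there is none. Hence $E_{\M,\N}>G_p(V_\N/V_\M)$.

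\subsection{Other distortion functionals}

As in \cite{Sha}, let $f:(0,\infty)\to[0,\infty)$ be continuous, with $f(1)=0$, strictly decreasing on $(0,1]$ and strictly increasing on $[1,\infty)$. Put $f(0)=f(0^+)\in(0,\infty]$ and
\[
W_f(A)=\sum_{i=1}^nf(\sigma_i(A)),\qquad E_f(\phi)=\fint_\M W_f(d\phi),\qquad F_f(s)=\inf_{\det A=s}W_f(A).
\]
Let $G_f$ be the convex envelope of $F_f$ on $[0,1]$. For surfaces, \cite[Theorems 1.10 and 1.11]{Sha} give sufficient conditions for homotheties to minimize $E_f$. The existence of a phase transition for general $f$ was left open there.

\begin{theorem}\label{thm:f}
For every such $f$, every $\M$ and every $0<\lam\le1$,
\[
\inf_{\phi\in\Lipi(\M,\lam\M)}E_f(\phi)=G_f(\lam^n),
\]
and the infimum over diffeomorphisms is the same. The identity $\M\to\lam\M$ is a minimizer for all $\lam\in(0,1]$ if and only if $u\mapsto f(\exp u)$ is convex on $(-\infty,0]$.
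\end{theorem}

\paragraph{Related works}
Our lower bound follows the scheme of \cite{Sha}: minimize pointwise at fixed determinant, then use convexity. The quasiconvex envelope of $\dist^2(\cdot,\operatorname{SO}_2)$ was found by \v Silhav\'y \cite{Sil}; see also Dolzmann \cite{Dol}. Martin et al.\ \cite{MGK} study this planar energy with and without the orientation constraint. They also relax additive energies in all dimensions without the constraint, in which case compression can be achieved by folding. The envelope of $\dist^2(\cdot,\operatorname{SO}_3)$ is recorded as unknown in \cite[Appendix A]{MGN}.

For Euclidean domains, Lipschitz maps with prescribed singular values and positive determinant were constructed by Dacorogna and Tanteri \cite{DT}. Convex integration under a determinant constraint goes back to M\"uller and \v Sver\'ak \cite{MS}. We use the Baire category method \cite{DM} in the form due to Kirchheim \cite{Kir}, and we insert oscillations by composition, as in Conti and Dolzmann \cite{CD}. The main new ingredient in the existence proof is Lemma~\ref{lem:two}. It treats the two wells of Theorem~\ref{thm:bound}(iii), which have different determinants and, for $n\ge3$, are not rank-one connected to each other.

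\paragraph{Structure of this paper}
Section~\ref{sec:bound} contains the proofs of Proposition~\ref{prop:G} and Theorem~\ref{thm:bound}. The minimizers of Theorem~\ref{thm:attain} are constructed in Section~\ref{sec:min}. Theorems~\ref{thm:rigid} and~\ref{thm:f} are proved in Sections~\ref{sec:rigid} and~\ref{sec:f}. Section~\ref{sec:disc} lists what remains open.

\section{Volume bounds}\label{sec:bound}

\subsection{Pointwise bound}

We will use the identities
\begin{equation}\label{eq:ve}
v'(t)=(1-t)^{n-2}(1-nt),\qquad e'(t)=-2(1-nt)=-2(1-t)^{2-n}v'(t).
\end{equation}
Together with the definition of $H_2$, they give
\begin{equation}\label{eq:slopes}
P_2'(s)=-\frac{2t(1-t)}{s}\ \text{ at }s=v(t),\qquad
H_2'(s)=-\frac{2\lam(1-\lam)}{s}\ \text{ at }s=\lam^n.
\end{equation}

\begin{lemma}\label{lem:point}
For $0\le s\le1$, the minimum of $W_p$ on $\{\det=s\}$ is $F_p(s)$. There is $s_0\in[2^{-n},v(1/n)]$ such that $F_p=P_p$ on $[0,s_0]$ and $F_p=H_p$ on $[s_0,1]$. The set of minimizers is $K_t$ if $s=v(t)<s_0$, it is $s^{1/n}\SOn$ if $s>s_0$, and it is the union of these wells if $s=s_0$.

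If $n=2$, then $s_0=1/4$, the two wells coincide there, and $F_p$ is $C^1$. If $n\ge3$, then $P_p'(s_0)>H_p'(s_0)$.
\end{lemma}

\begin{proof}
It suffices to treat $p=2$. The cases $s=0,1$ are immediate, so let $0<s<1$. Let $z\in(0,\infty)^n$ minimize $\sum(z_i-1)^2$ subject to $\prod z_i=s$. By the Lagrange condition, $z_i(1-z_i)$ does not depend on $i$. It is positive, since some $z_i<1$. Hence all entries lie in $\{t,1-t\}$ for some $0<t\le1/2$.

If $t<1/2$, at most one entry equals $t$. Indeed,
\[
(a-1)^2+(b-1)^2=1-2ab+(a+b-1)^2,
\]
so a pair $(t,t)$ has more energy than the pair with the same product and sum $1$. Thus either all entries are equal and at least $1/2$, or $z$ is a permutation of $(1-t,\dots,1-t,t)$.

In the second case $t\le1/n$. Otherwise $n\ge3$, and there is $t'<1/n$ with $v(t')=v(t)$. By \eqref{eq:ve},
\[
e(t)-e(t')=-2\int_{t'}^t\Big[(1-u)^{2-n}-(1-\tfrac1n)^{2-n}\Big]v'(u)\,du>0,
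\]
because the bracket and $v'$ have opposite signs. This contradicts minimality. So the minimum is $F_2(s)$, and all minimizers lie in the two families.

If $\lam^n=v(t)$ and $0<t<1/2$, then $t<\lam<1-t$, so $\lam(1-\lam)>t(1-t)$. By \eqref{eq:slopes}, $P_2'>H_2'$ at such points, and $P_2-H_2$ is strictly increasing on $[0,v(1/n)]$. Its value at $0$ is $1-n<0$. Its value at $v(1/n)$ is nonnegative: for $A\in K_{1/n}$ and $r>1$ close to $1$ we have $W_2(rA)\ge H_2(r^nv(1/n))$, and we let $r\to1$.

Let $s_0$ be the unique zero of $P_2-H_2$. Conformal minimizers have entries at least $1/2$, so $s_0\ge2^{-n}$. For $n=2$ this forces $s_0=1/4$ and $t=\lam=1/2$, and the slopes agree. For $n\ge3$ we have $t\le1/3$, so the inequality between the slopes is strict.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:G}}

Since
\[
-H_p'(\lam^n)=p\,n^{p/2-1}(1-\lam)^{p-1}\lam^{1-n}
\]
is strictly decreasing in $\lam$, the function $H_p$ is strictly convex. For the other family,
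\[
-P_p'(v(t))=p\,e(t)^{p/2-1}(1-t)^{2-n}.
\]
Multiply the logarithmic derivative of the right-hand side by $e(t)/(1-nt)>0$, and use $e(t)=(1-t)(1-nt)+(n-1)t$. We find that $-P_p''(v(t))$ has the sign of
\begin{equation}\label{eq:sign}
n-p+\frac{(n-1)(n-2)\,t}{(1-t)(1-nt)},\qquad 0<t<1/n.
\end{equation}
If $n=2$ and $p>2$, then $F_p$ is strictly convex, and (c) holds. If $n=p=2$, then $F_p$ is convex and is affine on $[0,1/4]$, and (a) holds with $\lam_*=1/2$. From now on we exclude these cases.

\emph{The affine interval.}
Expression \eqref{eq:sign} is a positive constant if $n=2$, and is strictly increasing if $n\ge3$. So there is $s_1\in[0,s_0]$ such that $F_p$ is strictly convex on $[0,s_1]$ and strictly concave on $[s_1,s_0]$. Moreover, $s_1=0$ if $p\le n$.

The set $\{G_p<F_p\}$ is open and contained in $(0,1)$. It contains $(s_1,s_0)$. For $n\ge3$ it also contains $s_0$, where $F_p$ has a concave corner. These points form a nonempty interval. On each component of $\{G_p<F_p\}$ the graph of $G_p$ is a chord of the graph of $F_p$, so no component lies in an interval on which $F_p$ is convex. There is therefore exactly one component, $(s_-,s_+)$. It satisfies
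\begin{equation}\label{eq:order}
s_-\le s_1,\qquad s_-<s_0\le s_+,\qquad\text{and}\quad s_0<s_+\ \text{ if }n\ge3.
\end{equation}

Next, $s_+<1$. Otherwise the slope of the chord would be at least $H_p'(1)$. For $p>1$ that slope is negative, while $H_p'(1)=0$. For $p=1$ we have $s_-=0$, so the slope would be $-1$, while $H_1'(1)=-n^{-1/2}$.

Define $t_*$ and $\lam_*$ by $v(t_*)=s_-$ and $\lam_*^n=s_+$. The function $G_p$ is convex, and strictly decreasing near $1$, so it is strictly decreasing everywhere. The chord is tangent to $H_p$ at $s_+$, and also to $P_p$ at $s_-$ if $s_->0$.

If $t_*=0$, the tangency says that $H_p(s_+)-s_+H_p'(s_+)=1$, which is \eqref{eq:root}. The root is unique by strict convexity. This completes the case $n=2$.

If $t_*>0$, then $p>n\ge3$. By \eqref{eq:slopes}, equality of the two slopes reads
\[
F_2(s_-)^{p/2-1}\,\frac{t_*(1-t_*)}{s_-}=F_2(s_+)^{p/2-1}\,\frac{\lam_*(1-\lam_*)}{s_+}.
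\]
Since $s_-<s_+$ and $F_2(s_-)>F_2(s_+)$, we get $\lam_*(1-\lam_*)>t_*(1-t_*)$. Hence $\lam_*<1-t_*$.

\emph{The exponent $p_n$.}
Let $n\ge3$, and set
\[
h(p)=\max_{0<s\le1}\frac{1-H_2(s)^{p/2}}{ps}.
\]
The maximum is positive, and is attained in the fixed compact set $\{H_2\le1\}\subset(0,1]$. For $0\le a<1$, the function $(1-a^{p/2})/p$ is strictly decreasing in $p$. Thus $h$ is continuous and strictly decreasing, and it tends to $0$ at infinity.

If $t_*=0$, the affine part of $G_p$ is $1-ph(p)s$. It lies below $P_p$, and $P_p'(0)=-p$, so $h(p)\ge1$. For $p=n$ the inequality is strict, since $P_n$ is strictly concave. If $t_*>0$, then $G_p$ is strictly convex near $0$ and $G_p'(0)=-p$. Hence $H_p(s)\ge G_p(s)>1-ps$ for $s>0$, and $h(p)<1$. The solution $p_n>n$ of $h(p_n)=1$ therefore has the required properties. \qed

\subsection{Proof of Theorem~\ref{thm:bound}}

If $s=0$, then $J\phi=0$ a.e., and Lemma~\ref{lem:point} applies. If $s=1$, the bound is zero, and equality means that $d\phi\in\SOn$ a.e.

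Let $0<s<1$, and let $\ell$ be a supporting affine function of $G_p$ at $s$. Its slope is negative and $\ell(1)\le0$, so $\ell<0$ on $(1,\infty)$. Together with Lemma~\ref{lem:point}, this gives
\begin{equation}\label{eq:calib}
W_p(A)\ge\ell(\det A)\qquad\text{whenever }\det A\ge0.
\end{equation}
Equality in \eqref{eq:calib} holds exactly when $\det A\le1$ and
\[
W_p(A)=F_p(\det A)=G_p(\det A)=\ell(\det A).
\]
Since $\fint_\M J\phi=s$, integration yields $E_p(\phi)\ge\ell(s)=G_p(s)$. Equality holds exactly when $d\phi$ gives equality in \eqref{eq:calib} a.e.

If $s\notin(s_-,s_+)$, then $s$ is an endpoint of the possibly degenerate interval $\{G_p=\ell\}$. A function with values in this interval and mean $s$ equals $s$ a.e. Thus equality means that $d\phi$ minimizes $W_p$ on $\{\det=s\}$ a.e. Lemma~\ref{lem:point} and \eqref{eq:order} now give (i) and (ii).

If $s_-<s<s_+$, then the set $\{F_p=\ell\}$ is $\{s_-,s_+\}$, except when $n=p=2$, where it is $[0,1/4]$. This gives (iii). \qed

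\paragraph{Comment}
Suppose that $s>1$. The Cauchy--Schwarz and AM--GM inequalities give
\[
W_p(A)\ge n^{p/2}\big((\det A)^{1/n}-1\big)_+^p.
\]
For $p\ge n$ the right-hand side is a convex function of $\det A$, strictly convex on $[1,\infty)$. Hence $E_p(\phi)\ge n^{p/2}(s^{1/n}-1)^p$, with equality exactly for homotheties.

For $p<n$ there is no positive bound in terms of $s$. Let $\N$ be $\M$ with its metric multiplied by $\rho^2$, where $\rho\ge1$, $\fint_\M\rho^n=s$, and $\rho=1$ outside a set of volume $\delta$. By H\"older's inequality, the identity has energy $O(\delta^{1-p/n})$.

\section{Non-homothetic minimizers}\label{sec:min}

We first reduce the existence of minimizers to a statement about matrices. We then prove that statement for one well and for two wells.

\subsection{Reducing the problem to matrices}

Let $U$ be a set of matrices. A \emph{laminate in $U$ starting at $A\in U$} is a finite sum $\sum\theta_j\delta_{A_j}$ obtained from $\delta_A$ by finitely many steps of the following kind. A term $m\delta_B$ is replaced by $m\theta\delta_{B_1}+m(1-\theta)\delta_{B_2}$, where $0<\theta<1$ and
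\[
B=\theta B_1+(1-\theta)B_2,\qquad\operatorname{rank}(B_1-B_2)=1,\qquad[B_1,B_2]\subset U.
\]
We say that $A$ \emph{splits into $Z$ within $U$} if some such laminate is supported in $Z$.

Call $U\subset\{\det>0\}$ \emph{admissible} if it is bounded, invariant, and either open or relatively open in a level set of the determinant.

\begin{lemma}\label{lem:osc}
Let $U$ be admissible, let $\Psi:U\to\R$ be bounded, continuous and invariant, and let $m\in\R$. Let $\phi:\M\to\N$ be a diffeomorphism with $d\phi\in U$. Suppose that for every $x$ there is a laminate $\nu$ in $U$, starting at $d\phi_x$, with $\int\Psi\,d\nu\le m$. Then for every $\ep>0$ there is a diffeomorphism $\tilde\phi:\M\to\N$, equal to $\phi$ near $\partial\M$, such that
\[
d\tilde\phi\in U,\qquad\sup_\M\dist(\tilde\phi,\phi)<\ep,\qquad\fint_\M\Psi(d\tilde\phi)<m+\ep.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the unit ball $\mathbb B\subset\R^n$.}
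Let $\sum\theta_j\delta_{A_j}$ be a laminate in $U$ starting at $A$, and let $\delta>0$. We claim that there is a diffeomorphism $\psi$ of $\mathbb B$, equal to the identity near $\partial\mathbb B$, such that $A\,d\psi\in U$ everywhere and $A\,d\psi=A_j$ on disjoint open sets of measure at least $(\theta_j-\delta)|\mathbb B|$.

Consider first a single splitting. Write $A_j=A(I+\tau_j\,u\otimes\xi)$ for $j=1,2$, where $|\xi|=1$, $\tau_1<0<\tau_2$ and $\theta_1\tau_1+\theta_2\tau_2=0$. Mollifying a step function and integrating twice, we obtain a smooth $1$-periodic function $\zeta$ with $\tau_1\le\zeta''\le\tau_2$, such that $\zeta''=\tau_j$ on an interval of length arbitrarily close to $\theta_j$. Let $\chi\in C_c^\infty(\mathbb B)$ take values in $[0,1]$ and equal $1$ on a slightly smaller ball $\mathbb B'$. Put
\[
g_k(x)=k^{-2}\chi(x)\,\zeta(kx\cdot\xi).
\]

If $U$ is open, let $\psi(x)=x+(\partial_\xi g_k)u$. Then
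\[
d\psi=I+\chi\,\zeta''(kx\cdot\xi)\,u\otimes\xi+O(1/k),
\]
with no error term on $\mathbb B'$. For large $k$ we get $A\,d\psi\in U$. In particular, $\psi$ is a local diffeomorphism of $\R^n$ which is the identity outside a compact subset of $\mathbb B$. It is proper, hence a covering of $\R^n$, and hence a diffeomorphism.

If $U$ lies in a level set of the determinant, then $u\cdot\xi=0$. Let $\psi$ be the time-one map of the divergence-free field
\[
Y=(\partial_\xi g_k)u-(\partial_ug_k)\xi.
\]
Then $\det d\psi=1$. Moreover, $Y=O(1/k)$ and $dY=\chi\,\zeta''(kx\cdot\xi)\,u\otimes\xi+O(1/k)$. Since $(u\otimes\xi)^2=0$, the linearized flow equation and Gronwall's inequality give
\[
d\psi(x)=I+\tau(x)\,u\otimes\xi+O(1/k),\qquad\tau(x)\in[\tau_1,\tau_2].
\]
So again $A\,d\psi\in U$ for large $k$. On $\mathbb B'$, outside a boundary layer of width $O(1/k)$, the map is exactly $\psi(x)=x+k^{-1}\zeta'(kx\cdot\xi)u$.

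In both cases the claim follows for a single splitting, by taking $k$ large. To perform a further splitting of $A_j$, fill most of the corresponding open set with finitely many disjoint balls. In each ball, precompose $\psi$ with a rescaled copy of the map constructed for that splitting. The claim follows by induction.

\emph{Step 2: the manifold.}
Fix an interior point $x$. Take positively oriented normal coordinates $y$ at $x$, with volume density $\rho$, and replace $y_1$ by $\int_0^{y_1}\rho(a,y_2,\dots,y_n)\,da$. This gives a volume-preserving chart $\kappa$ with $\kappa(x)=0$, whose differential at $x$ is an isometry.

Let $A$ represent $d\phi_x$. By Step 1, choose $\psi$ with $A\,d\psi\in U$ and $\fint_{\mathbb B}\Psi(A\,d\psi)<m+\ep/2$. On $Q_r=\kappa^{-1}(r\overline{\mathbb B})$ define
\[
\psi_r=\kappa^{-1}\big(r\psi(\kappa/r)\big).
\]
In smooth orthonormal frames near $x$ and $\phi(x)$,
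\[
d(\phi\circ\psi_r)=A\,d\psi(\kappa/r)+O(r).
\]
The leading term ranges over a compact subset of $U$. In the level-set case $\psi_r$ preserves volume, so the determinant keeps exactly the prescribed value. Thus, for all small $r$, we have $d(\phi\circ\psi_r)\in U$ on $Q_r$, and the mean of $\Psi(d(\phi\circ\psi_r))$ over $Q_r$ is less than $m+\ep/2$.

For small $r$, the set $Q_r$ lies between the geodesic balls of radii $r/2$ and $2r$ about $x$, and $\phi(Q_r)$ has diameter less than $\ep$. By Vitali's covering theorem, finitely many disjoint sets of this kind cover $\M$ up to arbitrarily small volume. Let $\tilde\phi=\phi\circ\psi_r$ on each of them, and $\tilde\phi=\phi$ elsewhere. Since $\Psi$ is bounded, $\tilde\phi$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:baire}
Let $U$ be admissible, and let $Z$ be compact and invariant. Suppose that every $A\in U$ splits, within $U$, into every neighbourhood of $Z$. Let $\phi_0:\M\to\N$ be a diffeomorphism with $d\phi_0\in U$.

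Then every uniform neighbourhood of $\phi_0$ contains a Lipschitz homeomorphism $\phi$ with $\phi=\phi_0$ on $\partial\M$ and $d\phi\in Z$ a.e. It is the limit, uniformly and in $W^{1,2}$, of diffeomorphisms with differentials in $U$. If $\inf_U\det>0$, it is bi-Lipschitz.
\end{proposition}

\begin{proof}
Let $X_0$ be the set of diffeomorphisms $\M\to\N$ that agree with $\phi_0$ near $\partial\M$ and have differential in $U$. Its closure $X$ in the uniform distance is a complete metric space of surjective, uniformly Lipschitz maps.

Embed $\N$ isometrically in a Euclidean space. Convergence in $X$ implies weak convergence in $W^{1,2}$, so $\phi\mapsto\|d\phi\|_{L^2}$ is lower semicontinuous on $X$. Its points of continuity therefore form a residual set. The injective maps are residual as well. Indeed, for each $j\ge1$ the set
\[
\{\phi\in X:\ \phi(x)\ne\phi(y)\text{ whenever }\dist(x,y)\ge1/j\}
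\]
is open and contains $X_0$. By Baire's theorem, the injective points of continuity are dense in $X$.

Let $\phi$ be such a point. It is a homeomorphism, since $\M$ is compact. Approximate $\phi$ by elements of $X_0$, and apply Lemma~\ref{lem:osc} to them with $\Psi=\dist(\cdot,Z)$. We obtain $\phi_k\in X_0$ such that $\phi_k\to\phi$ uniformly and $\int_\M\dist(d\phi_k,Z)\to0$. By the choice of $\phi$, the norms $\|d\phi_k\|_{L^2}$ converge to $\|d\phi\|_{L^2}$. Hence $d\phi_k\to d\phi$ strongly in $L^2$, and $d\phi\in Z$ a.e.

If $\inf_U\det>0$, the maps $\phi_k^{-1}$ are uniformly Lipschitz, and so $\phi^{-1}$ is Lipschitz.
\end{proof}

\subsection{Splitting at constant determinant}

The next lemma is a special case of the known description of the lamination hull of $K(z)$; see \cite{DT}. We include the short proof.

\begin{lemma}\label{lem:one}
Let $z\in(0,\infty)^n$ and $\det A=\prod z_i$. Suppose that either
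\begin{enumerate}
\item[(a)] $z_1=\dots=z_{n-1}\ge\|A\|$, or
\item[(b)] $A\in K(\gamma,\dots,\gamma,w)$ with $\min z_i\le w\le\max z_i$.
\end{enumerate}
Then $A$ splits into $K(z)$ within $\{B:\det B=\det A,\ \|B\|\le\max z_i\}$. In particular, this holds whenever $A$ is conformal.
\end{lemma}

\begin{proof}
By invariance, we may diagonalize before each splitting. A block $\diag(a_i,a_j)$ is the midpoint of the rank-one segment joining
\[
\begin{pmatrix}a_i&\tau\\0&a_j\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}a_i&-\tau\\0&a_j\end{pmatrix}.
\]
The two endpoints have the same singular values. Their product is $a_ia_j$, and the larger one increases to infinity with $|\tau|$. So any two singular values can be moved apart, keeping their product.

In case (a), as long as two singular values are less than $z_1$, move them apart until the larger equals $z_1$. After at most $n-1$ steps we reach $K(z)$.

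In case (b) we describe the moves in reverse, starting from $z$. Replace the largest and the smallest entries by two numbers with the same product, one of which is $w$. Both new numbers lie between the old ones. The $n-1$ entries other than $w$ now have geometric mean $\gamma$. By the same operation we make them equal to $\gamma$, one at a time.
\end{proof}

\subsection{Splitting into two wells}

In this subsection assume that $s_-<s_+$, and write $b=\lam_*$ and $c_*=1-t_*$. By Proposition~\ref{prop:G}, $b<c_*$. For $b<c\le c_*$ define
\[
\omega_c(a)=
\begin{cases}
\dfrac{c+b}{c+a},&0\le a\le b,\\[2ex]
\dfrac{c-b}{c-a},&b\le a<c,
\end{cases}
\qquad\qquad
\Theta_c(A)=\frac{\det A-s_-}{b^n-s_-}\prod_{i=1}^n\omega_c(\sigma_i(A)),
\]
and
\[
U_c=\{A:\ \det A>s_-,\ \|A\|<c,\ \Theta_c(A)<1\}.
\]
The set $U_c$ is open and admissible. The function $\omega_c(a)$ is continuous and nonincreasing in $c$. Hence $U_c\subset U_{c_*}$, and each $A\in U_{c_*}$ belongs to $U_c$ for all $c$ close to $c_*$.

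Since $\omega_c\ge1$, every matrix in $U_c$ has determinant less than $b^n$, and so has a singular value less than $b$. We also have
\begin{equation}\label{eq:short}
\det A>s_-,\quad\|A\|\le b,\quad A\notin b\SOn\qquad\Longrightarrow\qquad A\in U_c.
\end{equation}
Indeed, for such $A$ we have $(\det A-s_-)/(b^n-s_-)\le\det A/b^n$, and therefore
\[
\Theta_c(A)\le\prod_{i=1}^n\frac{\sigma_i\,(c+b)}{b\,(c+\sigma_i)}<1.
\]

\begin{lemma}\label{lem:two}
Every $A\in U_{c_*}$ splits, within $U_{c_*}$, into every neighbourhood $O$ of $K_{t_*}\cup b\SOn$.
\end{lemma}

\begin{proof}
We may take $O$ open and invariant. Choose $c<c_*$ so close to $c_*$ that $A\in U_c$ and $K(c,\dots,c,s_-/c^{n-1})\subset O$. The function $\omega_{c_*}$ is bounded on $[0,c]$. So for small $\delta>0$ the set
\[
L=\{B:\ s_-<\det B\le s_-+\delta,\ \|B\|\le c\}
\]
lies in $U_{c_*}$. By Lemma~\ref{lem:one}(a), each $B\in L$ splits within $L$ into $K(c,\dots,c,\det B/c^{n-1})$. This well lies in $O$ if $\delta$ is small.

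It therefore suffices to prove the following claim:
\begin{quote}
Every $B\in U_c$ is an interior point of a rank-one segment in $U_c$ with one endpoint in $L$. The other endpoint either lies in $O$, or has more singular values equal to $b$ than $B$ has.
\end{quote}
Indeed, no element of $U_c$ has $n$ singular values equal to $b$, so at most $n$ applications of the claim split $A$ into $L\cup O$. To prove the claim we may assume that $B=\diag(a_1,\dots,a_n)$ with all $a_i>0$ and $a_2<b$.

\emph{Case 1: all $a_i\le b$.}
Vary only the second entry, over the interval $(s_-/\prod_{i\ne2}a_i,\,b]$. By \eqref{eq:short}, all the resulting matrices other than $bI$ lie in $U_c$. Those near the lower end lie in $L$. At the upper end one more singular value equals $b$. If the upper endpoint is $bI$, we stop slightly earlier, at a point of $O$.

\emph{Case 2: some $a_i>b$, say $a_1>b$.}
Set
\[
\Pi=\prod_{i\ge3}a_i,\qquad\rho=\frac{s_-}{c\,\Pi},
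\]
with $\Pi=1$ if $n=2$. Since $\det B>s_-$ and $a_1<c$, we have $0\le\rho<a_2$. Choose $w\in\R^2$ with
\[
w_1^2=\frac{(c-a_1)(a_1+\rho)}{a_1+a_2},\qquad w_2^2=\frac{(c+a_2)(a_2-\rho)}{a_1+a_2}.
\]
For $\tau\le1$ consider the symmetric matrix
\[
S_\tau=\diag(a_1,-a_2)+\tau\,w\otimes w.
\]
Let $B_\tau$ be obtained from $B$ by replacing its upper left $2\times2$ block with $\diag(1,-1)S_\tau$. The matrices $B_\tau$ lie on a rank-one line through $B_0=B$.

The choice of $w$ gives
\[
\frac{w_1^2}{c-a_1}+\frac{w_2^2}{c+a_2}=1,\qquad|w|^2=c-\rho-a_1+a_2.
\]
By the first identity,
\begin{equation}\label{eq:aff1}
\det(cI-S_\tau)=(1-\tau)(c-a_1)(c+a_2).
\end{equation}
By the second, $\operatorname{tr}S_1=c-\rho$. Thus $S_1$ has eigenvalues $c$ and $-\rho$, and $\det B_1=c\rho\Pi=s_-$. The determinant is affine on rank-one lines, so
\begin{equation}\label{eq:aff2}
\det B_\tau-s_-=(1-\tau)(\det B-s_-).
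\end{equation}

For $\tau<1$ it follows that $\det B_\tau>0$. Hence $S_\tau$ has eigenvalues $\alpha(\tau)>0>-\beta(\tau)$, and the singular values of $B_\tau$ are $\alpha,\beta,a_3,\dots,a_n$. Since $w\otimes w$ is positive semidefinite, $\alpha$ is nondecreasing and $\beta$ is nonincreasing. By \eqref{eq:aff1}, $\alpha<c$. Moreover $\alpha(0)>b>\beta(0)$, and $\beta\to\infty$ as $\tau\to-\infty$. So there is $\tau_0<0$ such that
\[
\beta\le b\le\alpha<c\qquad\text{on }[\tau_0,1),
\]
and such that $\alpha(\tau_0)=b$ or $\beta(\tau_0)=b$. On this interval,
\[
\omega_c(\alpha)\,\omega_c(\beta)=\frac{c^2-b^2}{(c-\alpha)(c+\beta)}=\frac{c^2-b^2}{\det(cI-S_\tau)}.
\]
The factors $1-\tau$ in \eqref{eq:aff1} and \eqref{eq:aff2} cancel, and we obtain
\[
\Theta_c(B_\tau)=\Theta_c(B)<1\qquad\text{for }\tau_0\le\tau<1.
\]
Thus all these matrices lie in $U_c$. For $\tau$ near $1$ they lie in $L$, while $B_{\tau_0}$ has more singular values equal to $b$ than $B$ has. This proves the claim.
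\end{proof}

\subsection{Proof of Theorem~\ref{thm:attain}}

Let $s=V_\N/V_\M$. Since $\|d\phi_0\|<\lam_*$, we have $s<s_+$.

Suppose first that $J\phi_0>s_-$ everywhere. Then $s_-<s<s_+$, and $d\phi_0\in U_{c_*}$ by \eqref{eq:short}. By Lemma~\ref{lem:two}, Proposition~\ref{prop:baire} applies with
\[
U=U_{c_*},\qquad Z=K_{t_*}\cup\lam_*\SOn.
\]

Otherwise $J\phi_0\equiv s=v(t)$ with $0<t\le t_*$. We then take
\[
U=\{A:\ \det A=s,\ \|A\|<1-t\},\qquad Z=K_t.
\]
We have $d\phi_0\in U$, because $\lam_*\le1-t_*\le1-t$. The splitting hypothesis of Proposition~\ref{prop:baire} follows from Lemma~\ref{lem:one}(a), with $z_1$ slightly less than $1-t$.

In both cases we obtain Lipschitz homeomorphisms $\phi$, close to $\phi_0$ and with the same boundary values, such that $d\phi\in Z$ a.e. They belong to $\Lipi(\M,\N)$. By Theorem~\ref{thm:bound}, they have energy $G_p(s)$ and are minimizers. The approximating diffeomorphisms are uniformly Lipschitz and converge uniformly and in $W^{1,2}$, so their energies tend to $G_p(s)$. Finally, if $p>p_n$, then $s_->0$, and $\inf_U\det>0$ in both cases. \qed

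\section{Approximate minimizers}\label{sec:rigid}

We deduce Theorem~\ref{thm:rigid} from the following theorem of Kupferman, Maor and Shachar \cite{KMS}.
\begin{quote}\itshape
Let $\M',\N'$ be compact, connected, oriented Riemannian $n$-manifolds with $C^1$ (possibly empty) boundaries, and let $1\le p<\infty$. If $u_k\in W^{1,p}(\M';\N')$ and $\dist(du_k,\SOn)\to0$ in $L^p$, then a subsequence converges strongly in $W^{1,p}$ to a smooth isometric immersion.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write $V_\N/V_\M=s=\lam^n$. We first show that
\begin{equation}\label{eq:close}
\dist(d\phi_k,\lam\SOn)\to0\quad\text{in }L^p.
\end{equation}
For $s=1$ this is the assumption. For $s<1$, let $\ell(r)=G_p(s)-\mu(r-s)$ support $G_p$ at $s$, so that $\mu>0$. Put $D(A)=W_p(A)-\ell(\det A)$, which is nonnegative by \eqref{eq:calib}. Then
\[
E_p(\phi_k)-G_p(s)=\fint_\M D(d\phi_k)+\mu\Big(s-\fint_\M J\phi_k\Big).
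\]
Both terms on the right are nonnegative, so both tend to zero.

On $\{\det\ge0\}$ the function $D$ is continuous and satisfies $|A|^p+\det A\le C(1+D(A))$. Since $G_p$ is strictly convex on $[s,1]$, the zeros of $D$ lie in $\{\det\le s\}$. The zeros with determinant $s$ form the well $\lam\SOn$. By compactness, for each $\ep>0$ there is therefore $C_\ep$ such that
\begin{align*}
(\det A-s)_+&\le\ep+C_\ep D(A),\\
\dist^p(A,\lam\SOn)&\le\ep+C_\ep\big(D(A)+|\det A-s|\big).
\end{align*}
The first inequality gives $(J\phi_k-s)_+\to0$ in $L^1$. As $\fint_\M J\phi_k\to s$, it follows that $J\phi_k\to s$ in $L^1$. The second inequality then gives \eqref{eq:close}.

Enlarge $\N$, if necessary, to a compact manifold with smooth boundary. Exhaust the interior of $\lam\M$ by compact connected subdomains with smooth boundary, and apply the quoted theorem on each. A diagonal subsequence converges, a.e.\ and locally in $W^{1,p}$, to a smooth map $\phi$ with values in $\N$ and $d\phi\in\lam\SOn$. This map extends to a Lipschitz map on $\M$. By \eqref{eq:close} the functions $|d\phi_k|^p$ are equi-integrable, so the convergence holds in $W^{1,p}$ on all of $\M$.

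Passing to a further subsequence, we have $J\phi_k\to J\phi=s$ a.e. For continuous $\eta\ge0$ on $\N$, the area formula and Fatou's lemma give
\[
\int_\N\eta(y)\,\#\phi^{-1}(y)=\int_\M(\eta\circ\phi)J\phi\le\liminf_{k\to\infty}\int_\M(\eta\circ\phi_k)J\phi_k\le\int_\N\eta.
\]
Hence $\phi\in\Lipi(\M,\N)$. Its image is compact and has volume $sV_\M=V_\N$, so $\phi$ is onto.
\end{proof}

\section{Infimal energy of other functionals}\label{sec:f}

For general $f$ the optimal wells are not explicit. We use instead the fact that exchanging singular values between two matrices does not change the sum of their energies.

\begin{proof}[Proof of Theorem~\ref{thm:f}]
The formula is trivial for $\lam=1$, so let $s=\lam^n<1$. We write $W_f(z)$ for $W_f(\diag z)$.

\emph{Lower bound.}
Suppose that $\prod z_i\le1$ and that some $z_i>1$. Then some $z_j<1$, and replacing $(z_i,z_j)$ by $(1,z_iz_j)$ does not increase the energy. So the infimum defining $F_f$ on $[0,1]$ may be restricted to singular values in $[0,1]$. By compactness it is attained, and $F_f$ is lower semicontinuous. Consequently,
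\begin{equation}\label{eq:cara}
G_f(s)=\theta F_f(r_1)+(1-\theta)F_f(r_2),\qquad s=\theta r_1+(1-\theta)r_2,
\end{equation}
for some $\theta\in(0,1)$, where either $r_1=r_2=s$ or $0\le r_1<s<r_2\le1$.

In particular $G_f(s)>0=G_f(1)$, so a supporting affine function $\ell$ of $G_f$ at $s$ has negative slope. As in \eqref{eq:calib},
\begin{equation}\label{eq:calibf}
W_f(A)\ge\ell(\det A)\qquad\text{whenever }\det A\ge0.
\end{equation}
Integrating gives $E_f(\phi)\ge\ell(\fint_\M J\phi)\ge\ell(s)=G_f(s)$.

\emph{Upper bound.}
It suffices to find laminates in $\{\det>0\}$, starting at $\lam I$, on which the mean of $W_f$ is arbitrarily close to $G_f(s)$. Each of these is a laminate in
\[
U=\{A:\ \det A>0,\ R^{-1}<\sigma_i(A)<R\text{ for all }i\}
\]
for large $R$. We can then apply Lemma~\ref{lem:osc} to the identity $\M\to\lam\M$, with $\Psi=W_f$.

Let $x,y\in[0,1]^n$ realize $F_f(r_1)$ and $F_f(r_2)$, with entries in nonincreasing order. If $r_1=r_2$, then $\lam I$ splits into $K(x)$ by Lemma~\ref{lem:one}, and we are done.

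Let $r_1<r_2$. By \eqref{eq:cara}, both $x$ and $y$ give equality in \eqref{eq:calibf}. Exchange the entries $x_n$ and $y_1$. The sum of the two energies is unchanged. By \eqref{eq:calibf}, and since $\ell$ has negative slope, the sum of the two determinants cannot decrease. That is,
\[
(x_1\cdots x_{n-1}-y_2\cdots y_n)(y_1-x_n)\ge0.
\]
As $r_1<r_2$, we have $x_n<y_1$. Therefore
\begin{equation}\label{eq:overlap}
y_2\cdots y_n\le x_1\cdots x_{n-1}.
\end{equation}

If $r_1=0$, then $f(0)<\infty$ and $x=(1,\dots,1,0)$. In this case we replace $x_n$, and with it $r_1$, by a small positive number, and adjust $\theta$. Inequality \eqref{eq:overlap} persists, and $\theta W_f(x)+(1-\theta)W_f(y)$ changes arbitrarily little. So we may assume that $r_1>0$.

We also have
\[
x_2\cdots x_n\le r_1^{(n-1)/n}<r_2^{(n-1)/n}\le y_1\cdots y_{n-1}.
\]
Together with \eqref{eq:overlap}, this shows that there is $\gamma>0$ with
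\[
\gamma^{n-1}\in[x_2\cdots x_n,\ x_1\cdots x_{n-1}]\cap[y_2\cdots y_n,\ y_1\cdots y_{n-1}].
\]
Let $A(r)=\diag(\gamma,\dots,\gamma,r/\gamma^{n-1})$. By Lemma~\ref{lem:one}, $\lam I$ splits into the well containing $A(s)$. Next,
\[
A(s)=\theta A(r_1)+(1-\theta)A(r_2)
\]
is a rank-one splitting. Finally, $r_1/\gamma^{n-1}\in[x_n,x_1]$ and $r_2/\gamma^{n-1}\in[y_n,y_1]$. By Lemma~\ref{lem:one}(b), $A(r_1)$ splits into $K(x)$ and $A(r_2)$ splits into $K(y)$. The resulting laminate has mean energy $\theta W_f(x)+(1-\theta)W_f(y)$, as required.

\emph{The phase transition.}
Let $g(u)=f(\exp u)$. If $g$ is convex on $(-\infty,0]$, then $F_f(s)=ng(\frac1n\log s)$ on $(0,1]$ by Jensen's inequality. This function is convex, being a decreasing convex function of a concave one. Also $f(0)=\infty$, since $g$ is convex and strictly decreasing. Hence $G_f(\lam^n)=nf(\lam)$, which is the energy of the identity.

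Conversely, suppose that the identity is a minimizer for every $\lam$. Then $nf(\lam)=G_f(\lam^n)\le F_f(\lam^n)$. Given $u_1,u_2\le0$, take $\lam=\exp\frac{u_1+u_2}2$ and the singular values $(\exp u_1,\exp u_2,\lam,\dots,\lam)$. We get $2g(\frac{u_1+u_2}2)\le g(u_1)+g(u_2)$. Since $g$ is continuous, it is convex on $(-\infty,0]$.
\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Relaxation}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $\det A>0$ and $\|A\|<\lam_*$. Consider Lipschitz maps $\Omega\to\R^n$ with nonnegative Jacobian and boundary values $x\mapsto Ax$. By \eqref{eq:calib} and Theorem~\ref{thm:attain}, their least energy is $G_p(\det A)$. This identifies the orientation-preserving relaxation of $W_p$ at these matrices, in every dimension. We have not computed it at general matrices. Nor have we characterized all pairs $\M,\N$ with $V_\N/V_\M<s_+$ for which the volume bound is attained.

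\paragraph{Regularity and existence}
In the two-well regime no map attaining the bound is $C^1$, because its Jacobian takes exactly two values. In the one-well regime our minimizers are bi-Lipschitz. They exist on every closed surface, although Bryant's obstruction, recalled in \cite{Sha}, rules out $C^1$ maps with constant distinct singular values except on tori. Our method does not decide the question from \cite{Sha} of whether smooth minimizers exist between full disks for $p>2$. We also leave open whether the infimum in Theorem~\ref{thm:f} is attained for every $f$.

\end{document}
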